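\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bits}{\{0,1\}^d}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\Gle}{\Gamma_{\le r}}
\newcommand{\Geq}{\Gamma_{r}}
\newcommand{\fle}{f_{\le r}(n,d,p,\delta)}
\newcommand{\feq}{f_{r}(n,d,p,\delta)}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\eps}{\varepsilon}

\title{Parallel Similarity Join and Ball Growth on the Hypercube:\\
A Short Proof of the Beame--Rashtchian Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Beame and Rashtchian on the overhead of one-round parallel similarity joins under Hamming distance. For the lower bound, we replace their count of nearly shortest paths, and the tradeoff analysis built on it, by one double count. It shows that a set of large minimum degree in the distance-$r$ graph has many points in a ball around each of its vertices. For $n$ points and $n^\gamma$ processors, this also raises the exponent of the lower bound from $\gamma r/2$ to at least $\min\{\gamma,1/2\}\,r$. For the upper bound, we sample balls independently and compute one exponential moment. One inequality in the original theorem is false as printed when $n=2^{d^{1-o(1)}}$. We give counterexamples there, prove the inequality for $n\le 2^{d^{1-\eps}}$, and prove a corrected form that needs no such restriction.
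\end{abstract}

\section{Introduction}

A similarity join lists the pairs in a dataset that are close to each other. We consider a set $S$ of $n$ points in $\bits$, where two points are close if their Hamming distance is at most $r$. The work is shared by $p$ processors. In a single round of communication, each point is sent to a set of processors determined by the point and by shared randomness. A close pair is found if some processor receives both of its points.

Perfect balance would give every processor $n/p$ points. The \emph{overhead} of an algorithm is the factor by which its expected maximum load exceeds $n/p$ on the worst input. Beame and Rashtchian~\cite{BR} introduced this measure and proved two bounds on it. Ignoring lower-order factors, random Hamming balls achieve overhead $d^{\ceil{r/2}}$, and every algorithm with $p=n^\gamma$ processors needs overhead $d^{\gamma r/2}$.

Their lower bound is the harder result. Its core is a Sidorenko-type inequality between the numbers of pairs at two different distances in a set. They prove this inequality by counting a special class of paths, by induction on the size of the set. To apply it, they pass to a fixed covering through a variant of Yao's principle, prune that covering, average over the processors that contain a given point, and analyze a tradeoff function by convexity.

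We show that these steps can be avoided. We first delete vertices of low degree from each processor's set. If the overhead is small, few edges are lost, so a constant fraction of the cube survives in some set. A double count then shows that a set of large minimum degree meets the ball around \emph{every one} of its vertices in many points. Hence an input drawn from a random ball overloads some processor with constant probability. Because the combinatorial statement is about every vertex, we never need to average over processors.

The upper bound also becomes shorter if each ball is given to each processor by an independent coin toss. All that we need to know about the cube is then the size of the intersection of two balls.

\subsection*{Related Work}

MapReduce algorithms for Hamming similarity joins, and a lower bound for $r=1$, are due to Afrati et al.~\cite{fuzzy,anchor,cost}. The theorem that we reprove is Theorem~3.1 of~\cite{BR}; see also Rashtchian's thesis~\cite{thesis}. We know of no other proof of it. Later work on parallel similarity joins~\cite{HYT,MS} bounds the load in terms of the output size, which is a different question.

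We keep several ideas from~\cite{BR}: covering by random balls, taking a subsampled ball as the hard input, and classifying a step by the number of coordinates in which it moves back toward the starting point. Deleting low-degree vertices is a standard device, and~\cite{BR} uses it inside the induction that counts paths. Here it is applied once, directly to the covering.

For $r=1$, our double count is the folklore argument that a subgraph of the cube with minimum degree $D$ has at least $2^D$ vertices; see~\cite[Lemma~8.1.2]{Kriv}. That argument proceeds one sphere at a time. For $r>1$ an edge can skip spheres or stay within one, so we instead examine a single extremal sphere, in the spirit of ball-growing arguments~\cite{Awerbuch}.

Edge-isoperimetric inequalities for $r>1$ were proved by Rashtchian and Raynaud~\cite{RR} and by Kirshner and Samorodnitsky~\cite{KS}. Mudgal, Schildkraut and Zakharov~\cite{MSZ} recently sharpened the case $r=2$ by a graph-theoretic argument. These results bound the number of edges of a set in terms of its total size. A processor's set may be a large part of the cube, and we need to control its intersection with one small ball. We use none of these results.

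\section{Edge-Coverings, Overhead, and Basic Estimates}

\paragraph{Similarity Graphs.}
We write $\Ball(x,k)$ for the Hamming ball of radius $k$ around $x\in\bits$, and $B(d,k)=\sum_{i\le k}\binom di$ for its size. The \emph{weight} of a vector is its number of ones. The graph $\Geq$ on $\bits$ joins points at distance exactly $r$. The graph $\Gle$ joins points at distance at most $r$ and, as in~\cite{BR}, has a loop at every vertex.

\paragraph{Algorithms and Overhead.}
An algorithm is a distribution $\A$ on tuples $(A_1,\ldots,A_p)$ of subsets of $\bits$. On input $S$, processor $i$ receives $A_i\cap S$. A pair is \emph{covered} if some $A_i$ contains both of its points. In a MapReduce algorithm, each $A_i$ is a union of smaller sets called \emph{reducers}.

\begin{definition}
We call $\A$ a \emph{$(p,\delta)$-edge-covering} for the $n$-subsets of a graph $G$ on $\bits$ if, for every $n$-set $S$, the expected number of covered edges of $G[S]$ is at least $\delta$ times the number of edges of $G[S]$. Its \emph{overhead} is
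\[
\max_{|S|=n}\ \frac pn\cdot\E\Big[\max_{i\in[p]}|A_i\cap S|\Big].
\]
The least possible overhead is denoted by $\fle$ for $G=\Gle$, and by $\feq$ for $G=\Geq$.
\end{definition}

\paragraph{Ball Sizes.}
For $1\le j\le m$ we freely use the standard estimates
\begin{gather*}
(m/j)^j\le\binom mj\le B(m,j)\le(em/j)^j,\qquad 2^j\le B(m,j)\le m^j+1,\\
B(m,j)\le(m+1)B(m,j-1),\qquad B(m+1,j)\le 2B(m,j).
\end{gather*}
Since $\binom m{i-1}/\binom mi\le j/(m-j+1)$ for $1\le i\le j$, summing a geometric series also gives
\begin{equation}\label{eq:geom}
B(m,j-1)\le\frac{j}{m-2j+1}\binom mj\qquad\text{if }2j\le m.
\end{equation}

\paragraph{Maximum Loads.}
Our only probabilistic tool is the usual exponential moment bound.

\begin{lemma}\label{lem:moment}
Suppose that each of $X_1,\ldots,X_p$ has mean at most $\mu$ and is a sum of independent random variables with values in $[0,W]$. Then
\[
\E\big[\max_i X_i\big]\le W\log_2p+\tfrac32\mu
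\qquad\text{and}\qquad
\Pr\big[X_i\ge Wy+\tfrac32\mu\big]\le2^{-y}.
\]
\end{lemma}

\begin{proof}
Since $2^t\le1+t$ on $[0,1]$, independence gives $\E\,2^{X_i/W}\le e^{\mu/W}\le2^{3\mu/(2W)}$. The first claim follows from $2^{\E[\max_iX_i]/W}\le\sum_i\E\,2^{X_i/W}$, and the second from Markov's inequality.
\end{proof}

\section{Our Results}

\begin{theorem}\label{thm:main}
Fix $0<\delta\le1$ and positive integers $r\le d$ and $p\le n\le2^d$, with $d,n\ge2$. Put $\gamma=\log_np$.
\begin{enumerate}[(a)]
\item Let $k$ be an integer with $\ceil{r/2}\le k\le(1-\gamma)\log_dn$, and put
\[
M=6\ln\Big(\frac1{1-\delta}\Big)\Big(\frac{2d}k\Big)^{\ceil{r/2}}.
\]
A MapReduce algorithm with reducers of size $B(d,k)$ achieves
\[
\fle\le\max\{M,\ 9\log_2p\}.
\]
With probability at least $1-2^{-d}$, it sends no point to more than $7\max\{d\ln2,M\}$ processors. If $\delta=1-1/n^3$, it covers all close pairs of a given input with probability at least $1-1/n$.

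\item Let $R$ be the least integer with $B(d,R)\ge n$, and put
\[
\eta=\min\big\{\gamma r,\ \floor{r/2}+\gamma\cdot(r\bmod2)\big\}.
\]
There is a $c_\delta>0$, depending only on $\delta$, such that whenever $n\ge d^{r\log_2d}$,
\begin{equation}\label{eq:main}
\fle\ge c_\delta^{\,r}\,(d/R)^\eta.
\end{equation}
In particular,
\begin{equation}\label{eq:first}
\fle\ge(c_\delta/2)^r\,(d/\log_d^2n)^{\gamma r/2}.
\end{equation}
If also $\gamma r\le1$, then $\eta=\gamma r$, and for every $0<\eps<1$ with $n\le2^{d^{1-\eps}}$,
\begin{equation}\label{eq:second}
\fle\ge(\eps c_\delta/2)^r\,(d/\log_dn)^{\gamma r}.
\end{equation}

\item Parts (a) and (b) hold for $\feq$ as well.
\end{enumerate}
\end{theorem}

Part (a) is the upper bound of~\cite{BR}, with the same constants. Inequalities~\eqref{eq:first} and~\eqref{eq:second} are its two lower bounds. We do not need its hypotheses $r\le\sqrt{d/2}$ and $\delta\ge4/\sqrt d$, and we do not lose its factor $r^{-r}$.

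We do add the hypothesis $n\le2^{d^{1-\eps}}$ to~\eqref{eq:second}, because the statement printed in~\cite{BR} is false without it. Take $r=1$, $d$ even, $n=2^d$, $p=2^{d/2}$ and $\delta=1/2$, and assign points to processors by their first $d/2$ coordinates. This covers at least half of the edges with overhead $1$, whereas the printed bound is $c_{1/2}\sqrt{\log_2d}$. Appendix~\ref{app} gives a counterexample for every sequence $n=2^{d^{1-o(1)}}$, so the added hypothesis cannot be relaxed. The error is the estimate $R=\Theta(\log_dn)$ in~\cite[Section~5.2]{BR}, which fails for such $n$. Before that substitution their bound is expressed in terms of the radius of the hard input, and~\eqref{eq:main} proves a bound of this form with no added hypothesis.

The exponent $\eta$ is at least $\min\{\gamma,1/2\}\,r$. For even $r$ and $\gamma\ge1/2$ it equals $r/2$, the exponent in part (a). This closes the gap between the exponents in that range, as asked in the first open question of~\cite{BR}.

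\section{Randomized Edge-Coverings from Independent Balls}

Throughout this section $k$ and $M$ are as in Theorem~\ref{thm:main}(a), so that $d^k\le n/p\le2^d$. We first show that two close points lie in many common balls.

\begin{lemma}\label{lem:intersect}
If $u$ and $v$ are at distance at most $r$, then
\[
|\Ball(u,k)\cap\Ball(v,k)|\ \ge\ \sigma:=\frac13\Big(\frac k{2d}\Big)^{\ceil{r/2}}B(d,k).
\]
\end{lemma}

\begin{proof}
The cases $u=v$ and $d=k=2$ are trivial. Otherwise $d^k\le2^d$ implies $2k\le d$ and $5k\le2d+2$: for $d\ge6$ we have $k\le d/\log_2d\le2d/5$, and $d\le5$ is checked directly. So $B(d,k)\le3\binom dk$ by~\eqref{eq:geom}.

Translate so that $u=0^d$. Let $s$ be the weight of $v$, and let $a=\ceil{s/2}\le k$. A vector of weight $k$ that shares exactly $a$ ones with $v$ is at distance $k+s-2a\le k$ from $v$, so it lies in both balls. The fraction of weight-$k$ vectors with this property is
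\[
\frac{\binom ka\binom{d-k}{s-a}}{\binom ds}
=\binom ka\prod_{i=0}^{a-1}\frac{s-i}{d-i}\prod_{i=0}^{s-a-1}\frac{d-k-i}{d-a-i}
\ \ge\ \Big(\frac ka\Big)^a\Big(\frac ad\Big)^a2^{-a}=\Big(\frac k{2d}\Big)^a.
\]
Here we used $s-i\ge a$ in the first product, and $2k\le d$ and $i<s-a\le a$ in the second. Since $a\le\ceil{r/2}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

For each center $z\in\bits$ and each processor $i$, independently give $i$ the reducer $\Ball(z,k)$ with probability
\[
\theta=\min\Big\{1,\ \frac{\ln(1/(1-\delta))}{p\sigma}\Big\}.
\]
Let $A_i$ be the union of the reducers given to $i$. Note that $\theta\,p\,B(d,k)\le M/2$.

\paragraph{Coverage.}
By Lemma~\ref{lem:intersect}, a close pair has at least $p\sigma$ independent chances to be covered. It is therefore missed with probability at most $(1-\theta)^{p\sigma}\le1-\delta$. This makes the construction a $(p,\delta)$-edge-covering for both $\Gle$ and $\Geq$. When $\delta=1-1/n^3$, a union bound over at most $n^2$ pairs gives the claim about covering all of them.

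\paragraph{Overhead.}
Fix an $n$-set $S$. The load of processor $i$ is at most the sum of $|S\cap\Ball(z,k)|$ over its reducers. This sum has mean $\theta nB(d,k)\le(M/2)(n/p)$. Its terms are independent and at most $B(d,k)\le2d^k\le2n/p$. By Lemma~\ref{lem:moment}, the overhead is at most
\[
2\log_2p+\tfrac34M\le\big(\tfrac29+\tfrac34\big)\max\{M,9\log_2p\}\le\max\{M,9\log_2p\}.
\]

\paragraph{Replication.}
The number of chosen reducers containing a given point is a sum of independent indicators with mean at most $M/2$. By Lemma~\ref{lem:moment}, it exceeds $2d+\frac34M\le7\max\{d\ln2,M\}$ with probability at most $2^{-2d}$. A union bound over the cube completes the proof of part (a) for both graphs.\qed

\section{The Lower Bound}

Assume $n\ge d^{r\log_2d}$, and let $\A$ be a $(p,\delta)$-edge-covering for the $n$-subsets of $\Gle$ or of $\Geq$, with overhead $F$. Let $q_s$ be the probability that a uniformly random pair at distance $s$ is covered by a tuple drawn from $\A$. We begin by turning the guarantees for $n$-sets into statements about the whole cube.

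\begin{lemma}\label{lem:average}
We have $\E\sum_i|A_i|\le F\,2^d$ and $F\ge\delta$. If $d\ge d_0:=2^{\sqrt{18/\delta}}$, then $q_r\ge\delta/2$.
\end{lemma}

\begin{proof}
For a uniformly random $n$-set $S$,
\[
n2^{-d}\,\E\sum_i|A_i|=\E\sum_i|A_i\cap S|\le p\,\E\max_i|A_i\cap S|\le Fn.
\]
This proves the first claim. It also gives $q_s\le F$ for all $s$, since a random point lies in some $A_i$ with probability at most $F$.

Now let $S$ consist of the first $n$ vectors in lexicographic order, and let $\ell=\floor{\log_2n}\ge r$. Then $S$ contains an $\ell$-dimensional subcube and lies in a subcube of dimension at most $\ell+1$. Let $m_s$ count the edges of our graph within $S$ whose endpoints are at distance $s$. We have
\[
m_r\ge2^{\ell-1}\binom\ell r\ge\frac n4\binom\ell r,
\qquad
\sum_{s<r}m_s\le nB(\ell+1,r-1)\le2nB(\ell,r-1).
\]
Apply the covering guarantee to the image of $S$ under a random coordinate permutation and a random translation. Averaging gives
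\[
\sum_sm_sq_s\ge\delta\sum_sm_s,
\]
and hence $F\ge\delta$. If $d\ge d_0$, then~\eqref{eq:geom} and $\ell+1>r\log_2^2d$ yield
\[
\frac{\sum_{s<r}m_s}{m_r}\le\frac{8r}{\ell-2r+1}\le\frac8{\log_2^2d-2}\le\frac\delta2.
\]
So the terms with $s<r$ carry at most a $\delta/2$ fraction of the weight, and $q_r\ge\delta/2$.
\end{proof}

\subsubsection*{Proof Strategy}

We work in $\Geq$ from now on, with the parameters
\[
\rho=d/R\ge1,\qquad K=24\rho^{1-\gamma},\qquad D=24^r\rho^{-\eta}\binom{2d}r.
\]
We delete vertices of degree at most $D$ from each $A_i$. A covered edge is then either lost in a deletion or has both endpoints among the survivors. The losses are bounded through $\sum_i|A_i|$. The survivors are bounded because each of them is the center of a ball on which some processor is heavily loaded, as we show next. The growth rate $K$ is chosen so that $K^{R-r}$ is much larger than $B(d,R)/p$, a processor's fair share of that ball.

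\subsection{From minimum degree to ball growth}

\begin{lemma}\label{lem:growth}
Suppose that every vertex of $\Geq[A]$ has degree greater than $D$. Then every $x\in A$ satisfies
\[
|A\cap\Ball(x,R)|\ge K^{R-r}.
\]
\end{lemma}

\begin{proof}
Translate so that $x=0^d$, and let $N_j$ be the number of points of $A$ of weight $j$. Choose $j\in\{0,\ldots,R\}$ to maximize $N_j/K^j$. Since $N_0=1$, we have $N_j\ge K^j$, and we are done if $j\ge R-r$. Suppose that $j<R-r$.

There are more than $DN_j$ ordered pairs $(y,z)$ of adjacent points of $A$ in which $y$ has weight $j$. Such a pair has \emph{type} $b$ if exactly $b$ ones of $y$ are zeros in $z$. In that case $z$ has weight $j+r-2b\le R$. We count the pairs of type $b$ from their heavier endpoint, which is $y$ if $b\ge r/2$ and $z$ otherwise. Put $a=\max\{b,r-b\}$.

The heavier endpoint has weight $j$ or $j+2a-r$, so the choice of $j$ leaves at most $K^{2a-r}N_j$ possibilities for it. The other endpoint is obtained from it by flipping $a$ ones and $r-a$ zeros. The number of ways to do this is at most
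\[
\binom Ra\binom d{r-a}\le\rho^{-a}\binom da\binom d{r-a}=\rho^{-a}\binom db\binom d{r-b}.
\]
Moreover,
\[
K^{2a-r}\rho^{-a}\le24^r\rho^{-[(r-a)+\gamma(2a-r)]}\le24^r\rho^{-\eta},
\]
because the bracket is linear in $a$, and $\eta$ is the smaller of its values at the two ends $a=r$ and $a=\ceil{r/2}$. Summing over the types, the number of pairs is at most
\[
24^r\rho^{-\eta}N_j\sum_{b=0}^r\binom db\binom d{r-b}=24^r\rho^{-\eta}\binom{2d}rN_j=DN_j,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(b)}

We prove~\eqref{eq:main} with $c_\delta=\delta/\max\{1048,d_0\}$. If $d<d_0$, then $F\ge\delta\ge(c_\delta d)^r\ge c_\delta^r\rho^\eta$. So assume $d\ge d_0$.

From each $A_i$, repeatedly delete a vertex that has at most $D$ neighbors in the current set. Let $A_i^*$ be what remains, and let $U=\bigcup_iA_i^*$. The deletions remove at most $D\sum_i|A_i|$ edges in total, and every other covered edge lies inside $U$. So at most $D\sum_i|A_i|+\frac12\binom dr|U|$ of the $2^{d-1}\binom dr$ edges of $\Geq$ are covered. Taking expectations and using Lemma~\ref{lem:average}, we get
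\begin{equation}\label{eq:peel}
\frac\delta2\le\frac{2D}{\binom dr}\,F+\frac{\E|U|}{2^d}.
\end{equation}

Independently of the covering, choose $x\in\bits$ uniformly, and then a uniformly random $n$-subset $S$ of $\Ball(x,R)$. If $x\in A_i^*$, then by Lemma~\ref{lem:growth} the conditional expectation of $|A_i\cap S|$ is at least $K^{R-r}n/B(d,R)$. Therefore
\begin{equation}\label{eq:load}
F\ge\frac pn\,\E\max_i|A_i\cap S|\ge\frac{\E|U|}{2^d}\cdot\frac{pK^{R-r}}{B(d,R)}.
\end{equation}
Together, \eqref{eq:peel} and~\eqref{eq:load} give
\begin{equation}\label{eq:combined}
\frac\delta2\le F\left(\frac{2D}{\binom dr}+\frac{B(d,R)}{pK^{R-r}}\right).
\end{equation}

It remains to estimate the two fractions. Since $\binom{2d}r\le(2e)^r\binom dr$, the first is at most $2\cdot131^r\rho^{-\eta}$. For the second, the minimality of $R$ gives $B(d,R)\le2dn$. As $p=n^\gamma$, it follows that
\[
B(d,R)/p\le2d\,B(d,R)^{1-\gamma}\le2d\,(e\rho^{1-\gamma})^R\le2d\,(K/8)^R.
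\]
Since $d\ge d_0>16$, we have $n\ge d^4$ and so $R\ge3$. Thus $n\le(ed/R)^R\le d^R$, which implies $R\ge r\log_2d$. Consequently
\[
\frac{B(d,R)}{pK^{R-r}}\le\frac{2dK^r}{8^R}\le\frac{2d\,(24d)^r}{d^{3r}}\le2\cdot24^rd^{-r}\le2\cdot24^r\rho^{-\eta}.
\]
Substituting in~\eqref{eq:combined} yields $F\ge\frac\delta8\,131^{-r}\rho^\eta\ge c_\delta^r\rho^\eta$, which is~\eqref{eq:main}.

Finally we pass from $R$ to $L=\log_dn$, noting that $L\ge\log_2d\ge1$. From $2^{R-1}\le B(d,R-1)<n$ we get $R-1<\log_2n=L\log_2d\le L^2$. So $R\le2L^2$, and~\eqref{eq:first} follows because $\eta\ge\gamma r/2$.

Suppose that $\gamma r\le1$. Then $\eta=\gamma r$, since either $r=1$ or $\floor{r/2}\ge1$. If $\log_2n\le d^{1-\eps}$ and $R>1$, then
\[
n>\Big(\frac d{R-1}\Big)^{R-1}\ge d^{\eps(R-1)}.
\]
Hence $R\le1+L/\eps\le2L/\eps$, a bound that is trivial for $R=1$. This gives~\eqref{eq:second}. The argument applied to both graphs throughout, so part (c) is also proved.\qed

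\section{Discussion and Future Work}

The lower bound rests on Lemma~\ref{lem:growth}, and the hypercube enters that lemma only through the number of neighbors that a point has in each sphere. The improved exponent comes from weighing each type of edge against the distance that it gains. An edge that reverses many coordinates contributes less growth, but it also uses less of the radius.

\paragraph{Open Questions.}
\begin{enumerate}
\item Is $\eta$ the true exponent in all cases? A gap to $\ceil{r/2}$ remains for even $r$ when $\gamma<1/2$, and for odd $r$ when $\gamma<1$.
\item What is the optimal overhead when $n<d^{r\log_2d}$? There the loss of $r$ in the radius in Lemma~\ref{lem:growth} becomes significant.
\item Does the same count give good bounds for other distance-regular graphs, or for edit distance?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{fuzzy}
F.~N. Afrati, A.~Das Sarma, D.~Menestrina, A.~Parameswaran, and J.~D. Ullman.
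Fuzzy joins using MapReduce. In \emph{ICDE}, 2012.

\bibitem{anchor}
F.~N. Afrati, A.~Das Sarma, A.~Rajaraman, P.~Rule, S.~Salihoglu, and J.~D. Ullman.
Anchor-points algorithms for Hamming and edit distances using MapReduce. In \emph{ICDT}, 2014.

\bibitem{cost}
F.~N. Afrati, A.~Das Sarma, S.~Salihoglu, and J.~D. Ullman.
Upper and lower bounds on the cost of a map-reduce computation. \emph{PVLDB}, 6(4), 2013.

\bibitem{Awerbuch}
B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32(4), 1985.

\bibitem{BR}
P.~Beame and C.~Rashtchian.
Massively-parallel similarity join, edge-isoperimetry, and distance correlations on the hypercube.
In \emph{SODA}, 2017. We cite the version arXiv:1611.04999.

\bibitem{Hart}
S.~Hart. A note on the edges of the $n$-cube. \emph{Discrete Math.}, 14(2), 1976.

\bibitem{HYT}
X.~Hu, K.~Yi, and Y.~Tao.
Output-optimal massively parallel algorithms for similarity joins. \emph{ACM Trans. Database Syst.}, 44(2), 2019.

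\bibitem{KS}
N.~Kirshner and A.~Samorodnitsky.
A moment ratio bound for polynomials and some extremal properties of Krawchouk polynomials and Hamming spheres.
\emph{IEEE Trans. Inform. Theory}, 67(6), 2021.

\bibitem{Kriv}
M.~Krivelevich. Percolation on finite graphs. Lecture notes, arXiv:2609.28552, 2026.

\bibitem{MS}
S.~McCauley and F.~Silvestri. Adaptive MapReduce similarity joins. arXiv:1804.05615, 2018.

\bibitem{MSZ}
A.~Mudgal, C.~Schildkraut, and D.~Zakharov.
Additive energy, Freiman's lemma, and an edge-isoperimetric problem on the boolean cube. arXiv:2611.04644, 2026.

\bibitem{thesis}
C.~Rashtchian. \emph{New Algorithmic Tools for Distributed Similarity Search and Edge Estimation}.
PhD thesis, University of Washington, 2018.

\bibitem{RR}
C.~Rashtchian and W.~Raynaud.
Edge isoperimetric inequalities for powers of the hypercube. \emph{Electron. J. Combin.}, 29(1):P1.47, 2022.

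\end{thebibliography}

\appendix
\section{Limits of the Lower Bound}\label{app}

This appendix is not used in the proof of Theorem~\ref{thm:main}. We first show that the restriction on $n$ in~\eqref{eq:second} is necessary. The covering is the Splitting algorithm of~\cite{fuzzy}.

\begin{proposition}
Let $d\to\infty$, and let $n\le2^d$ satisfy $\log_2n=d^{1-o(1)}$. There is a choice of $p\le n$ for which $f_{\le1}(n,d,p,\delta)$ and $f_1(n,d,p,\delta)$ are $o\big((d/\log_dn)^\gamma\big)$ for every $\delta$.
\end{proposition}

\begin{proof}
Put $t=d/\log_dn$, so that $\log_2d\le t\le d^{o(1)}$. Let $m=\ceil{\log_2n/\log_2t}=d^{1-o(1)}$ and $p=\floor{n/4^m}$. Then $1-\gamma=O(1/\log t)$, and so $t^\gamma=\Omega(t)$.

Split the coordinates into $\ceil{d/m}$ blocks of size at most $m$. For each block, partition the cube into the subcubes in which only the coordinates of that block vary. Give each subcube to an independent, uniformly random processor. Every pair at distance at most $1$ is covered. Each load is at most a sum of independent terms in $[0,2^m]$ with total mean $\ceil{d/m}\,n/p$. By Lemma~\ref{lem:moment}, the overhead is at most
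\[
\frac pn\,2^m\log_2p+\frac32\Big\lceil\frac dm\Big\rceil
=O\Big(\frac dm\Big)=O\Big(\frac{t\log t}{\log d}\Big)=o(t).\qedhere
\]
\end{proof}

Our constant $c_\delta$ is $2^{-O(1/\sqrt\delta)}$. The loops of $\Gle$ force this rate, even under the hypothesis $\delta\ge4/\sqrt d$ of~\cite{BR}. For a large even $j$, take $r=1$, $d=2^j$, $n=2^{j^2}$, $p=\sqrt n$ and $\delta=1/(1+j^2/2)$. An $n$-set spans at most $\frac12n\log_2n$ edges of $\Gamma_1$~\cite{Hart}, so its loops alone are at least a $\delta$ fraction of its edges in $\Gamma_{\le1}$. Sending each point to one random processor is therefore a $(p,\delta)$-edge-covering, and its overhead is $O(1)$ by Lemma~\ref{lem:moment}. Any constant valid in~\eqref{eq:first} is thus $O\big((j^2/2^j)^{1/4}\big)=2^{-\Omega(1/\sqrt\delta)}$.

\end{document}
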